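\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\AV}{\mathcal{AV}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\title{Minimax estimation of the extreme value index\\ for $\beta$-mixing time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we find the smallest variance with which the extreme value index of a heavy-tailed $\beta$-mixing series can be estimated, without asymptotic bias, from its $k$ largest observations. Chavez-Demoulin and Guillou left this problem open for kernel estimators and recommended the kernel that is optimal for independent data. We show that the variance of their estimator is proportional to the arithmetic mean of a spectral density attached to the clusters of extremes, and that the minimal variance is obtained by taking the geometric mean instead. The ratio of the two can be arbitrarily large. We construct an estimator which learns the dependence from the data and reaches the minimum, and we prove a matching minimax bound over all estimators. The same gain is obtained for extreme quantiles.
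\end{abstract}

\section{\textsf{INTRODUCTION}}

The Value-at-Risk of a portfolio and the return level of a wind speed are high quantiles of a marginal distribution. They usually have to be estimated from one time series whose large values come in clusters. Accuracy is then lost in two ways: the bias of the Pareto approximation has to be removed, and clustered observations carry less information than independent ones. This paper computes the exact cost of the two effects together.

Let $(X_1,X_2,\ldots)$ be stationary with continuous marginal distribution function $F$, and suppose that $U:=(1/(1-F))^{\leftarrow}$ is regularly varying with index $\gamma>0$. The mixing coefficients are
$$\beta(m):=\sup_{p\ge1}\E\sup_{D\in\sigma(X_i,\,i>p+m)}\big|\PP(D\mid X_1,\ldots,X_p)-\PP(D)\big|.$$
Let $k=k_n\to\infty$ with $v:=k/n\to0$, and write $Q_n(t):=X_{n-\lfloor kt\rfloor,n}$ for the tail quantile function of the sample. Put $V_i:=1-F(X_i)$. For a set of indices $I$, let $N_I(t):=\#\{i\in I:V_i<vt\}$, and abbreviate $N_{\{1,\ldots,m\}}$ to $N_m$. The usual assumptions are as follows.

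\medskip\noindent
{\bf Second order condition $(C_{SO})$.} {\it For some $\rho<0$ and some function $A$ of constant sign which tends to $0$,
$$\lim_{t\to\infty}\frac{\log U(tx)-\log U(t)-\gamma\log x}{A(t)}=h_\rho(x):=\frac{x^\rho-1}{\rho},\qquad x>0.$$}

\noindent
{\bf Regularity conditions $(C_R)$.} {\it There are $\varepsilon,C>0$, a function $r$ and integers $\ell=\ell_n\ge1$ such that, for $x,y\in[0,1+\varepsilon]$,
\begin{itemize}
\item[(a)] $n\beta(\ell)/\ell+\ell k^{-1/2}\log^2k\to0$;
\item[(b)] $(mv)^{-1}\Cov(N_m(x),N_m(y))\to r(x,y)$ for $m=\ell$ and for $m=2\ell$;
\item[(c)] $\E(N_\ell(y)-N_\ell(x))^4\le C\ell v|y-x|$.
\end{itemize}}

These conditions go back to Drees (2000, 2003). Condition (b) is usually stated for $m=\ell$ only. The case $m=2\ell$ says that adjacent blocks are asymptotically uncorrelated. Without it, $r$ need not be the limiting covariance of the tail empirical process: think of extremes that occur in pairs at distance $\ell/2$. Our limit theorems use (b) only through the convergence to $r$ of
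$$r_n(x,y):=(\ell v)^{-1}\big\{\Cov(N_{2\ell}(x),N_{2\ell}(y))-\Cov(N_\ell(x),N_\ell(y))\big\},$$
and (c) alone makes $r_n$ converge along subsequences.

The Hill estimator is asymptotically normal in this setting, but it is biased if $\sqrt kA(n/k)\to\lambda\ne0$ (Hsing, 1991; Drees, 2000). A first bias correction for $\beta$-mixing series was given by de Haan, Mercadier and Zhou (2016). Chavez-Demoulin and Guillou (2018) studied the kernel estimators
$$\widehat\gamma_k(K)=\int_0^1\log\frac{Q_n(t)}{Q_n(1)}\,d(tK(t)),\qquad\int_0^1K(t)\,dt=1,$$
for which $\sqrt k(\widehat\gamma_k(K)-\gamma)$ has a limit $\cN(\lambda\int_0^1t^{-\rho}K(t)dt,\AV(K))$. Call $K$ \emph{unbiased} if $\int_0^1t^{-\rho}K(t)dt=0$. For independent data, the unbiased kernel of least variance is
$$K_{opt}(t)=\kappa-\frac{(1-\rho)(1-2\rho)}{\rho^2}\,t^{-\rho},\qquad\kappa:=\Big(\frac{1-\rho}{\rho}\Big)^2$$
(Goegebeur and Guillou, 2013). The main theorem of Chavez-Demoulin and Guillou gives the limit $\cN(0,\AV(K_{opt}))$ under $\beta$-mixing when $\rho$ is replaced in $K_{opt}$ by a consistent estimator. In their examples, this variance is below that of de Haan et al.\ (2016). They ask for the unbiased kernel of minimal variance under dependence. Later work, such as Chen, Mao and Yang (2024), builds on these limit theorems, and to our knowledge the question has remained open.

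We answer it, and then extend the answer from kernel estimators to all estimators. When $r$ is homogeneous, which is automatic if $\lambda\neq0$, there is a spectral density $\phi$ with respect to a Cauchy law $\Pi$ such that
$$\AV(K_{opt})=\gamma^2\kappa\int\phi\,d\Pi,\qquad\inf_{K\ \mathrm{unbiased}}\AV(K)=\gamma^2\kappa\exp\int\log\phi\,d\Pi .$$
Thus $K_{opt}$ is optimal only if $r$ is a multiple of $\min(x,y)$. The infimum is reached by an estimator that does not know $r$, and it is the exact minimax variance.

Several of our tools are classical. Regression on log order statistics was used for independent data by Beirlant et al.\ (1999), Feuerverger and Hall (1999), and Aban and Meerschaert (2004). Estimating an optimal weight matrix is the idea of the two-step method of moments (Hansen, 1982). The geometric mean comes from Szeg\H o's theorem, and the duality behind our lower bound is that of Parzen (1961). Local minimax bounds for independent extremes were obtained by Drees (2001).

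Section 2 contains the results, Section 3 works out examples, and Section 4 concludes. All proofs are in the appendix.

\section{\textsf{DESCRIPTION OF THE METHODOLOGY}}

\subsection{\textsf{The minimal variance of a kernel estimator}}

Let $\mathcal M$ be the set of signed measures $\mu$ on $(0,1]$ with $\int t^{1/2}d|\mu|<\infty$, and put $\sigma^2(\mu):=\iint r\,d\mu\,d\mu$. The statistic $\int t\log Q_n(t)\,\mu(dt)$ is scale invariant, targets $\gamma$, and has no second order bias when
\begin{equation}\label{con}
\int t\,d\mu=0,\qquad\int t\log(1/t)\,d\mu=1,\qquad\int t^{1-\rho}\,d\mu=0 .
\end{equation}
Define
$$\cV:=\inf\{\sigma^2(\mu):\ \mu\in\mathcal M\text{ satisfies (\ref{con})}\},$$
and define $\cV_0$ in the same way without the third constraint.

By a kernel we mean a function $K\in C^1(0,1)$ with integral one such that $K(t)=O(t^{-\tau})$ for some $\tau<1/2$ and $\int t^{-1/2}|d(tK(t))|<\infty$. The estimator $\widehat\gamma_k(K)$ is the above statistic for $\mu_K:=t^{-1}d(tK(t))-K(1)\delta_1$, and $\AV(K)=\gamma^2\sigma^2(\mu_K)$. Integration by parts shows that $\mu_K$ satisfies (\ref{con}) exactly when $K$ is unbiased. Hence $\gamma^2\cV\le\AV(K)$ for every unbiased $K$.

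We call $r$ \emph{homogeneous} if $r(cx,cy)=c\,r(x,y)$ for $c,x,y\in(0,1]$. Let
$$\Pi(d\omega):=\frac2\pi\,\frac{d\omega}{1+4\omega^2},\qquad\omega\in\mathbb R.$$

\begin{theorem}\label{th1}
Assume $(C_R)$ with $r$ homogeneous. There is an even function $\phi\ge0$ such that
\begin{equation}\label{spec}
r(x,y)=\sqrt{xy}\int(x/y)^{\mathrm i\omega}\phi(\omega)\,\Pi(d\omega),\qquad x,y\in(0,1].
\end{equation}
With $\cG:=\exp\int\log\phi\,d\Pi$, we have $\cV_0=\cG$, $\cV=\kappa\cG$, and
$$\inf_{K\ \mathrm{unbiased}}\AV(K)=\gamma^2\kappa\,\cG\ \le\ \gamma^2\kappa\,r(1,1)=\AV(K_{opt}).$$
Equality holds if and only if $r(x,y)=r(1,1)\min(x,y)$ on $(0,1]^2$.
\end{theorem}

Chavez-Demoulin and Guillou obtained the expression for $\AV(K_{opt})$ by direct computation in the AR(1) and MA(1) models. The theorem shows that it is general.

\subsection{\textsf{Estimation of the extreme value index}}

The best weights depend on $r$, which we now estimate. Choose an integer $b$ with $\ell=o(b)$ and $b=o(\sqrt k)$. By (a), the choice $b=\lfloor\sqrt k/\log k\rfloor$ is always allowed, so $\ell$ need not be known. Let $I_1,\ldots,I_{\lfloor n/b\rfloor}$ be consecutive blocks of $b$ indices, let $\widehat N_j(t):=\#\{i\in I_j:X_i>Q_n(t)\}$, and put
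$$\widehat r(x,y):=\frac1k\sum_j\big(\widehat N_j(x)-bvx\big)\big(\widehat N_j(y)-bvy\big).$$
For an integer $d\ge3$, let $t_j:=j/d$, $1\le j\le d$. Let $\Gamma$ be the matrix $(r(t_i,t_j))$, let $Z$ be the $d\times3$ matrix with rows $(t_j,\ t_j\log(1/t_j),\ t_j^{1-\rho})$, and let $e:=(0,1,0)^\top$. With $\Sigma:=\Gamma+d^{-1}\mathrm{Id}$, the minimizer of $w^\top\Sigma w$ subject to $Z^\top w=e$ is
\begin{equation}\label{w}
w=\Sigma^{-1}Z\,(Z^\top\Sigma^{-1}Z)^{-1}e .
\end{equation}
Put $\cV_d:=w^\top\Gamma w$. Define $\widehat\Gamma$, $\widehat\Sigma$, $\widehat Z$ and $\widehat w$ by replacing $r$ with $\widehat r$ and $\rho$ with an external estimator $\widehat\rho<0$. Our estimator is
$$\widehat\gamma^*:=\sum_{j=1}^d\widehat w_j\,t_j\log Q_n(t_j).$$
Apart from $\widehat\rho$, it uses only the $k+1$ largest observations and their dates.

We need less than $(C_{SO})$, namely an expansion above the threshold.

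\medskip\noindent
{\bf Bias condition $(C_B)$.} {\it There are $\rho<0$ and real numbers $a_n\to0$ such that
$$R_n(t):=\sqrt k\Big\{\log U\Big(\frac n{kt}\Big)-\log U\Big(\frac nk\Big)+\gamma\log t-a_nh_\rho(1/t)\Big\}$$
satisfies $\sup_{0<t\le1+\delta_n}t^{1/2}|R_n(t)|\to0$ for every sequence $\delta_n\downarrow0$.}

\medskip
Conditions $(C_B)$ and $(C_R)$ also make sense for a triangular array with stationary rows. Then $F$ and $\beta$ depend on $n$, and $\gamma$ is replaced in $R_n$ by the extreme value index $\gamma_n$ of the $n$th row. We collect the approximation errors in
$$\epsilon_n:=\frac\ell b+\frac b{\sqrt k}+\|r_n-r\|_\infty+|a_n|+\sup_{0<t\le1+k^{-1/4}}t^{1/2}|R_n(t)|+(1+\sqrt k|a_n|)\,|\widehat\rho-\rho| .$$

\begin{theorem}\label{th2}
Assume $(C_B)$, $(C_R)$ and $(1+\sqrt k|a_n|)|\widehat\rho-\rho|=o_\PP(1)$. Then $\epsilon_n=o_\PP(1)$, and the following hold.
\begin{itemize}
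\item[(i)] For fixed $d$, $\sqrt k(\widehat\gamma^*-\gamma)\tod\cN(0,\gamma^2\cV_d)$. Moreover $\cV_d\to\cV$ as $d\to\infty$.
\item[(ii)] If $d=d_n\to\infty$ and $d^q\epsilon_n=o_\PP(1)$ for every $q>0$, then
$$\sqrt k(\widehat\gamma^*-\gamma)\tod\cN(0,\gamma^2\cV).$$
Such sequences $d_n$ always exist.
\end{itemize}
The statistic $\widehat w^\top\widehat\Gamma\widehat w$ converges in probability to $\cV_d$ in case (i) and to $\cV$ in case (ii). All of this remains true for arrays with $\gamma_n\to\gamma>0$, after centering at $\gamma_n$.
\end{theorem}

In the setting of Chavez-Demoulin and Guillou, this reads as follows.

\begin{corollary}\label{co1}
Assume $(C_{SO})$, $(C_R)$ and $\sqrt kA(n/k)\to\lambda\in\mathbb R$, and let $\widehat\rho$ be consistent. Then Theorem \ref{th2} applies. If $\lambda\ne0$, or more generally if $k_n$ is regularly varying with index less than $1$, then $r$ is homogeneous, and in case (ii)
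$$\sqrt k(\widehat\gamma^*-\gamma)\tod\cN\Big(0,\ \gamma^2\Big(\frac{1-\rho}\rho\Big)^2\exp\int\log\phi\,d\Pi\Big).$$
\end{corollary}

\noindent{\bf Some remarks.}
\begin{itemize}
\item If $\epsilon_n=O_\PP((\log k)^{-\eta})$ for some $\eta>0$, one can take $d=\lceil\log\log k\rceil$ in (ii). If $\epsilon_n=O_\PP(k^{-\eta})$, one can take $d=\lceil\log k\rceil$. Part (i) needs no rate.
\item Theorem \ref{th2} also allows $\sqrt kA(n/k)\to\infty$, the regime of de Haan et al.\ (2016). For instance, if $\log U(t)=c+\gamma\log t+Dt^\rho+O(t^{\rho+\rho'})$ with $\rho'<0$, then $(C_B)$ holds with $a_n=D\rho(n/k)^\rho$ as soon as $\sqrt k(n/k)^{\rho+\rho'}\to0$.
\end{itemize}

For independent data, Caeiro, Gomes and Pestana (2005) avoid the factor $\kappa$ by estimating the size of the bias at a lower threshold. They recover the variance of the Hill estimator, which under dependence is $\gamma^2r(1,1)$. That variance can be reduced as well.

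\begin{corollary}\label{co2}
In addition to the assumptions of Theorem \ref{th2}, let $\widetilde a$ be an estimator with $\sqrt k(\widetilde a-a_n)=o_\PP(1)$. Subtract $\widetilde a\,h_{\widehat\rho}(1/t_j)$ from $\log Q_n(t_j)$, drop the third constraint, and add $\sqrt k|\widetilde a-a_n|$ to $\epsilon_n$. Then Theorem \ref{th2} holds with $\cV_0$ in place of $\cV$.
\end{corollary}

If $\lambda=0$, one can take $\widetilde a=0$. So for homogeneous $r$, the Hill estimator is itself inefficient unless $r$ is a multiple of $\min(x,y)$.

\subsection{\textsf{A lower bound for all estimators}}

One might hope to beat $\cV$ with a nonlinear statistic, or by using the dates of the extremes to decluster them. The next theorem excludes this. As usual, a lower bound has to be stated over distributions that may change with $n$.

Fix a series satisfying $(C_B)$ and $(C_R)$, with its $k$, $\gamma$, $\rho$ and $r$. Let $\mathcal P$ be the class of arrays with stationary rows, continuous marginals and extreme value indices $\gamma_n\to\gamma$ which satisfy $(C_B)$ and $(C_R)$ with the same $k$, $\rho$ and $r$. An estimator $T_n$ is any measurable function of the whole sample $X_1,\ldots,X_n$. It may depend on $\rho$ and $r$.

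\begin{theorem}\label{th3}
Suppose that the fixed series satisfies $\ell k/n\to0$.
\begin{itemize}
\item[(i)] If $\sqrt k(T_n-\gamma_n)$ has the same limit law for every array in $\mathcal P$, then this law is the convolution of $\cN(0,\gamma^2\cV)$ with a probability measure.
\item[(ii)] For every bounded, continuous, even loss function $L\ge0$ which is nondecreasing on $[0,\infty)$,
$$\inf_{(T_n)}\ \sup_{\mathcal P}\ \limsup_{n\to\infty}\ \E L\big(\sqrt k(T_n-\gamma_n)\big)=\int L\,d\cN(0,\gamma^2\cV).$$
\end{itemize}
On the subclass of arrays with the same $a_n$ as the fixed series, both statements hold with $\cV_0$ in place of $\cV$.
\end{theorem}

The condition $\ell k/n\to0$ says that a block of length $\ell$ rarely contains an exceedance. Condition (c) already implies that $\ell k/n$ is bounded. Homogeneity is not needed here.

\subsection{\textsf{Estimation of an extreme quantile}}

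Let $x_p:=U(1/p)$ with $p=p_n\to0$, and put $y_n:=k/(np)$. We correct the estimator of Weissman (1978) by a second order factor, as in the two papers on bias correction discussed above:
$$\widehat x_p^{\,*}:=X_{n-k,n}\;y_n^{\widehat\gamma^*}\exp\{\widehat a\,h_{\widehat\rho}(y_n)\},\qquad
\widehat a:=\frac{\log\{Q_n(1/2)/Q_n(1)\}-\widehat\gamma^*\log2}{h_{\widehat\rho}(2)} .$$

\begin{theorem}\label{th4}
Under the assumptions of Theorem \ref{th2}(ii), suppose that $y_n\to\infty$, $\log y_n=o(\sqrt k)$ and $R_n(1/y_n)=o(\log y_n)$. Then
$$\frac{\sqrt k}{\log y_n}\Big(\frac{\widehat x_p^{\,*}}{x_p}-1\Big)\tod\cN(0,\gamma^2\cV).$$
For fixed $d$, the same holds with $\cV_d$. The condition on $R_n$ is automatic under the assumptions of Corollary \ref{co1}.
\end{theorem}

The corresponding theorem of Chavez-Demoulin and Guillou has variance $\AV(K_{opt})$. It also assumes that $n^{-a}\log p\to0$ for all $a>0$ and, when $\rho$ is estimated in the correction factor, a polynomial rate for that estimator. Neither assumption is needed here.

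\section{\textsf{EXAMPLES}}

For the same $k$ and homogeneous $r$, the variance of $\widehat\gamma_k(K_{opt})$ exceeds the minimum by the factor $r(1,1)/\cG$. To compute it, we use the identities
$$\min(x,y)=\sqrt{xy}\int(x/y)^{\mathrm i\omega}\,\Pi(d\omega),\qquad\int\log|1\pm c^{1/2+\mathrm i\omega}|\,\Pi(d\omega)=\log(1\pm c),\quad0<c<1.$$
The first gives the characteristic function of $\Pi$, and the second is Poisson's formula. In the first two models, the innovations and the functions $r$ are those of Chavez-Demoulin and Guillou (2018, Section 3), with $\theta\in(0,1)$ and $c:=\theta^{1/\gamma}$.

\subsection{\textsf{Autoregressive (AR) model}}

For $X_i=\theta X_{i-1}+\varepsilon_i$, we have $r(x,y)=\min(x,y)+\sum_{m\ge1}\{\min(x,c^my)+\min(c^mx,y)\}$. Hence
$$\phi(\omega)=\frac{1-c}{|1-c^{1/2+\mathrm i\omega}|^2},\qquad r(1,1)=\frac{1+c}{1-c},\qquad\cG=\frac1{1-c}.$$
The variance is divided by $1+c$, which approaches $2$ under strong dependence. Since $1-c$ is the extremal index, the minimal variance is the one that independent data would give with one observation per cluster. We reach it without fitting the model, unlike the residual-based estimator of Resnick and St\u aric\u a (1997), whose sensitivity to misspecification is discussed by Drees (2008).

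\subsection{\textsf{Moving average (MA) model}}

For $X_i=\theta\varepsilon_{i-1}+\varepsilon_i$, we have $r(x,y)=\min(x,y)+\{\min(x,cy)+\min(cx,y)\}/(1+c)$. Hence
$$\phi(\omega)=\frac{|1+c^{1/2+\mathrm i\omega}|^2}{1+c},\qquad r(1,1)=\frac{1+3c}{1+c},\qquad\cG=1+c .$$
The gain is again strict.

\subsection{\textsf{GARCH and related models}}

For regularly varying series with short range extremal dependence, such as GARCH processes, the covariance takes the form
$$r(x,y)=\sum_{m\in\mathbb Z}\E\min(x,y\Theta_m^{1/\gamma}),$$
where $\Theta_m$ is the positive part of the limit in law of $X_m/X_0$ given that $X_0$ is large (see Kulik and Soulier, 2020). Each summand is concave in $x$, so $r(\cdot,1)$ is linear on $[0,1]$ only if no $\Theta_m$ has mass in $(0,1)$. The gain is therefore strict as soon as one of them does. This is the case for GARCH(1,1) with Student innovations. No formula for $r$ is needed to compute $\widehat\gamma^*$.

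\subsection{\textsf{Moving maxima model}}

The gain is not bounded. Let $X_i=\max_{1\le j\le q}j^{-2}\xi_{i-j}$ with independent unit Fr\'echet variables $\xi_i$. This series is $q$-dependent with a Fr\'echet marginal. With $S:=\sum_{j\le q}j^{-2}$, it satisfies $(C_R)$ with $r(x,y)=S^{-1}\sum_{i,j\le q}\min(x/i^2,y/j^2)$. Thus
$$r(1,1)=\frac1S\sum_{j\le q}\frac{2j-1}{j^2},\qquad\phi(\omega)=\frac1S\Big|\sum_{j\le q}j^{-1-2\mathrm i\omega}\Big|^2\le\Big(2+2|\omega|+\frac1{|\omega|}\Big)^2,$$
where the inequality comes from comparing the sum with an integral. The logarithm of this bound is $\Pi$-integrable. As $q\to\infty$, $\cG$ therefore stays bounded, while $r(1,1)$ grows like $\log q$.

\section{\textsf{CONCLUSION}}

Removing the bias multiplies the best possible variance by $\kappa$, and serial dependence multiplies it by $\cG$. The kernel designed for independent data pays $r(1,1)$ instead of $\cG$, and estimating the weights removes this loss.

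The results have three limits. First, the admissible growth of $d$ in Theorem \ref{th2}(ii) depends on how fast the assumed limits are approached, and we do not claim that one sequence $d_n$ serves every process. Second, the lower bound concerns the nonparametric class $\mathcal P$, in which the marginal is restricted only above the threshold. It does not apply within a parametric time series model. Third, all comparisons are asymptotic, and we have not studied finite samples.

\section*{\textsf{APPENDIX: PROOFS OF THE RESULTS}}

The letter $C$ denotes a constant that may change from line to line. The increments of $N_\ell$ are nonnegative integers, so (c) also bounds their moments of every order in $[1,4]$, and those of shorter blocks. By the Cauchy--Schwarz inequality, the functions in (b) are equicontinuous. The convergence in (b) is therefore uniform, $r$ is continuous, and $\|r_n-r\|_\infty\to0$. H\"older's inequality gives
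\begin{equation}\label{holder}
(\ell v)^{-1}|\Cov(N_\ell(x),N_\ell(y))|+|r_n(x,y)|+|r(x,y)|\le Cx^{3/4}y^{1/4}.
\end{equation}
By symmetry, $|r(x,y)|\le C\sqrt{xy}$.

We use the standard blocking inequality (Yu, 1994). The joint law of $J$ blocks of observations, separated by gaps of at least $\ell$ indices, is within $(J-1)\beta(\ell)$ in total variation of the product of their laws. For $J\le n/\ell+1$ this tends to $0$ by (a), and we may then treat the blocks as independent.

\begin{lemma}\label{le1}
Uniformly in $\ell\le m\le\sqrt k$ and $x,y\in[0,1+\varepsilon]$,
$$(mv)^{-1}\Cov(N_m(x),N_m(y))=r_n(x,y)+O(\sqrt{\ell/m}).$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{le1}.} First let $m=J\ell$, and cut the block into $J$ pieces of length $\ell$. Pairs of equal or adjacent pieces contribute
$$(J-1)\ell v\,r_n(x,y)+\Cov(N_\ell(x),N_\ell(y))=mv\,r_n(x,y)+O(\ell v).$$
The other pairs contribute at most $m^2\beta(\ell)\le k\beta(\ell)=o(\ell v)$ in absolute value. For general $m$, the leftover piece has variance $O(\ell v)$, and the Cauchy--Schwarz inequality finishes the proof. $\blacksquare$

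\begin{lemma}\label{le2}
The vector $w$ in (\ref{w}) satisfies $w^\top\Sigma w\to\cV$ and $\cV_d\to\cV$ as $d\to\infty$, and $\|w\|_1=O(d)$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{le2}.} A nontrivial combination of $1$, $\log t$ and $t^{-\rho}$ has at most two positive zeros, so any three rows of $Z$ are linearly independent. The measure $\sum w_j\delta_{t_j}$ satisfies (\ref{con}), whence $\cV\le\cV_d\le w^\top\Sigma w$.

Conversely, let $\mu\in\mathcal M$ satisfy (\ref{con}), let $\delta>0$, and put $u_j:=\mu((t_{j-1},t_j]\cap[\delta,1])$ with $t_0:=0$. For fixed $\delta$, the norm $\|u\|_1$ is bounded in $d$. Letting $d\to\infty$ and then $\delta\to0$, we get $u^\top\Sigma u\to\sigma^2(\mu)$ and $Z^\top u\to e$. We can restore $Z^\top u=e$ by changing the three weights nearest to $1/3$, $2/3$ and $1$, by amounts that vanish in the same limit. Hence $\limsup w^\top\Sigma w\le\sigma^2(\mu)$, and the two limits follow. Finally, $\|w\|_1^2\le d\|w\|_2^2\le d^2w^\top\Sigma w$. $\blacksquare$

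\medskip
In the next proposition, $d$ is as in either part of Theorem \ref{th2}. Call a sequence $\eta_n$ \emph{negligible} if $d^q\eta_n=o_\PP(1)$ for all $q>0$. Positive powers of a negligible sequence are negligible, and so is its product with any $O_\PP(d^q)$. Each term of $\epsilon_n$ is negligible, and hence so is $k^{-1/2}$. Put $T:=\{t_1,\ldots,t_d,1/2\}$ and $W_n(t):=k^{-1/2}(N_n(t)-kt)$.

\begin{proposition}\label{pr1}
Under the assumptions of Theorem \ref{th2}, the following hold.
\begin{itemize}
\item[(i)] $W_n(t)=O_\PP(1)$ for fixed $t$, and $\max_T|W_n|=O_\PP(\sqrt d)$.
\item[(ii)] Uniformly in $t\in T$, up to a negligible error,
$$\sqrt k\big\{\log Q_n(t)-\log U(n/k)+\gamma\log t-a_nh_\rho(1/t)\big\}=\gamma W_n(t)/t .$$
\item[(iii)] $\max_{T\times T}|\widehat r-r|$ is negligible.
\item[(iv)] $\sum_jw_jW_n(t_j)\tod\cN(0,\lim_n\cV_d)$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof of Proposition \ref{pr1}.} (i) Cut the sample into blocks of length $\ell$, and treat the odd and the even blocks separately. The blocking inequality, (c) and Chebyshev's inequality give, for any finite family of $x_i,y_i\in[0,1+\varepsilon]$ and $\delta_i>0$,
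\begin{equation}\label{cheb}
\PP\big(\exists i:\ |W_n(y_i)-W_n(x_i)|\ge\delta_i\big)\le\frac{2n\beta(\ell)}{\ell}+C\sum_i\frac{|y_i-x_i|}{\delta_i^2}.
\end{equation}
Taking $x_i=0$ proves (i).

(ii) Let $\delta:=k^{-1/16}$ and $x_{t,j}:=t+j\delta/\sqrt k$ for integers $|j|\le k^{1/8}$. By (\ref{cheb}), outside an event of probability $o(1)+O(dk^{-3/16})=o(1)$,
\begin{equation}\label{osc}
|W_n(x_{t,j})-W_n(t)|<\delta\qquad\text{for all $t\in T$ and all $j$.}
\end{equation}
By (i), we may also assume that $\max_T|W_n|\le k^{1/16}/2$.

Put $\tau_t:=V_{\lfloor kt\rfloor+1,n}/v$. Then $Q_n(t)=U(1/(v\tau_t))$ almost surely, and $\tau_t<x$ if and only if $N_n(x)>kt$, whether or not there are ties. Since $N_n(x_{t,j})-kt=\sqrt k\{j\delta+W_n(x_{t,j})\}$, (\ref{osc}) shows that $\tau_t<x_{t,j}$ when $j\delta+W_n(t)\ge\delta$, and that $\tau_t\ge x_{t,j}$ when $j\delta+W_n(t)\le-\delta$. Therefore
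\begin{equation}\label{bah}
|\sqrt k(\tau_t-t)+W_n(t)|\le2\delta,\qquad t\in T .
\end{equation}
In particular, $1/(2d)\le\tau_t\le1+k^{-1/4}$ for large $n$. The left-hand side in (ii) equals
$$-\gamma\sqrt k\log(\tau_t/t)+a_n\sqrt k\,(\tau_t^{-\rho}-t^{-\rho})/\rho+R_n(\tau_t).$$
By (\ref{bah}) and Taylor's formula, the first term is $\gamma W_n(t)/t$ up to a negligible error, and the second is $|a_n|O_\PP(d^{3/2})$. The third is at most $\sqrt{2d}\,\epsilon_n$ in absolute value. This proves (ii).

(iii) Define $\widetilde r$ like $\widehat r$, with $N_{I_j}(t)$ in place of $\widehat N_j(t)=N_{I_j}(\tau_t)$. Split its sum into odd and even blocks, and treat the blocks of each part as independent. By Lemma \ref{le1}, the two means add up to $r_n+O(\sqrt{\ell/b}+b/n)$. Since $|N_b(t)-bvt|\le b$, each part has variance at most
$$\frac nb\cdot\frac1{k^2}\cdot b^2\cdot Cbv=\frac{Cb^2}k .$$
Chebyshev's inequality and a union bound show that $\max_{T\times T}|\widetilde r-r|$ is negligible.

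For fixed $t$, the differences $D_j:=N_{I_j}(\tau_t)-N_{I_j}(t)$ have a common sign, and $|D_j|\le b$. Let $i$ be the least integer with $i\delta\ge|W_n(t)|+2\delta$. By (\ref{bah}) and (\ref{osc}),
$$\sum_j|D_j|\le N_n(x_{t,i})-N_n(x_{t,-i})\le\sqrt k\,(2|W_n(t)|+8\delta).$$
Hence $k^{-1}\sum_jD_j^2=(b/\sqrt k)\,O_\PP(\sqrt d)$ uniformly on $T$. By the Cauchy--Schwarz inequality, $\max_{T\times T}|\widehat r-\widetilde r|$ is negligible.

(iv) Discard the incomplete last block, which contributes at most $b/\sqrt k$ to $W_n(t)$. Discard also the last $\ell$ indices of each $I_j$. These short pieces may be treated as independent, and their contribution then has variance $O(\ell/b)$. Both contributions are thus negligible, uniformly on $T$. The shortened blocks may also be treated as independent. Each adds to $\sum w_jW_n(t_j)$ a centered term bounded by $\|w\|_1b/\sqrt k\to0$. By Lemmas \ref{le1} and \ref{le2}, the total variance is $\cV_d+o(1)$. Lindeberg's theorem applies. $\blacksquare$

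\medskip\noindent
{\bf Proof of Theorem \ref{th1}.} By homogeneity, $r(x,y)/\sqrt{xy}$ is a function of $u=\log(x/y)\in\mathbb R$. This function is continuous, even and positive definite, and by (\ref{holder}) it is $O(e^{-|u|/4})$. Bochner's theorem and Fourier inversion give (\ref{spec}).

For $\mu\in\mathcal M$, let $\check\mu(z):=\int t^{1/2+z}\mu(dt)$. This function is bounded and continuous on $\{\mathrm{Re}\,z\ge0\}$ and analytic in the interior. By (\ref{spec}),
$$\sigma^2(\mu)=\int|\check\mu(\mathrm i\omega)|^2\phi(\omega)\,\Pi(d\omega).$$
The constraints (\ref{con}) read $\check\mu(1/2)=0$, $\check\mu'(1/2)=-1$ and $\check\mu(1/2-\rho)=0$. Put
$$\zeta_a(z):=\frac{z-a}{z+a},\qquad M:=-\frac{1-\rho}\rho\;\zeta_{1/2}\,\zeta_{1/2-\rho}.$$
Then $M$ satisfies these three constraints, has no other zeros, and has $|M|^2=\kappa$ on the imaginary axis. Hence (\ref{con}) holds if and only if $\check\mu=MH$ with $H$ bounded and analytic and $H(1/2)=1$. In that case
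\begin{equation}\label{H}
\sigma^2(\mu)=\kappa\int|H(\mathrm i\omega)|^2\phi(\omega)\,\Pi(d\omega).
\end{equation}
The law $\Pi$ is the harmonic measure of the half-plane at $1/2$, so $\int\log|H(\mathrm i\omega)|\,\Pi(d\omega)\ge\log|H(1/2)|=0$. Jensen's inequality now gives $\sigma^2(\mu)\ge\kappa\cG$.

For the converse, note that $\omega\mapsto\zeta_{1/2}(\mathrm i\omega)$ maps $\Pi$ to the uniform law on the unit circle. Szeg\H o's theorem (Grenander and Szeg\H o, 1958) then states that
$$\inf_P\int|P(\zeta_{1/2}(\mathrm i\omega))|^2\phi(\omega)\,\Pi(d\omega)=\cG,$$
where $P$ ranges over the polynomials with $P(0)=1$. As $\phi$ is even, real coefficients suffice. For such a $P$, the rational function $M\cdot P(\zeta_{1/2})$ is a real linear combination of $1$, of powers $(z+1/2)^{-j}$, and of $(z+1/2-\rho)^{-1}$. These are the transforms of
$$\delta_1,\qquad\frac{\log^{j-1}(1/t)}{(j-1)!}\,\frac{dt}t,\qquad t^{-\rho}\,\frac{dt}t .$$
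So $M\cdot P(\zeta_{1/2})=\check\mu$ for some $\mu\in\mathcal M$ satisfying (\ref{con}). We have $\mu=\mu_K$ with $K(t):=t^{-1}\int_{(0,t)}s\,\mu(ds)$. This is a linear combination of $t^{-\rho}$ and powers of $\log t$, and hence an unbiased kernel. By (\ref{H}), $\cV=\kappa\cG$, and the infimum over unbiased kernels is $\gamma^2\kappa\cG$. The same argument with $M=-\zeta_{1/2}$ gives $\cV_0=\cG$.

For $P=1$, the kernel is a combination of $1$ and $t^{-\rho}$. The only such unbiased kernel is $K_{opt}$, so (\ref{H}) gives $\AV(K_{opt})=\gamma^2\kappa\int\phi\,d\Pi=\gamma^2\kappa\,r(1,1)$. Finally, $\cG\le\int\phi\,d\Pi$, with equality exactly when $\phi$ is constant almost everywhere. By (\ref{spec}), this means that $r(x,y)=r(1,1)\min(x,y)$. $\blacksquare$

\medskip\noindent
{\bf Proof of Theorem \ref{th2}.} Each term of $\epsilon_n$ tends to $0$ in probability. So there are numbers $e_n\downarrow0$ with $\PP(\epsilon_n>e_n)\to0$, and $d=3+\lceil|\log e_n|\rceil$ is admissible in (ii). The limit of $\cV_d$ is given by Lemma \ref{le2}.

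The spectrum of $\Sigma$ lies in $[1/d,Cd]$. The matrix $Z^\top Z/d$ is positive definite and converges, as $d\to\infty$, to a positive definite Gram matrix. Hence $\|\Sigma^{-1}\|\le d$, $\|Z\|\le C\sqrt d$ and $\|(Z^\top\Sigma^{-1}Z)^{-1}\|\le C$. The difference $\widehat\Sigma-\Sigma$ is negligible by Proposition \ref{pr1}(iii). So is $\widehat Z-Z$, because $|t^{1-\widehat\rho}-t^{1-\rho}|\le|\widehat\rho-\rho|$ on $(0,1]$. Applying the identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$ to the inverses in (\ref{w}), we find that $\|\widehat w-w\|_1$ is negligible. In particular, $\widehat w^\top\widehat\Gamma\widehat w-\cV_d$ is negligible.

Since $\widehat Z^\top\widehat w=e$, Proposition \ref{pr1}(ii) gives
$$\sqrt k(\widehat\gamma^*-\gamma)=\gamma\sum_j\widehat w_jW_n(t_j)+\frac{\sqrt k\,a_n}\rho\sum_j\widehat w_j\big(t_j^{1-\rho}-t_j^{1-\widehat\rho}\big)+o_\PP(1).$$
The second term is at most $C\|\widehat w\|_1\epsilon_n=o_\PP(1)$ in absolute value. In the first, $\widehat w$ can be replaced by $w$, by Proposition \ref{pr1}(i). Proposition \ref{pr1}(iv) then gives both limits. None of these arguments requires the law of the series to be the same for all $n$, so they cover arrays. $\blacksquare$

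\medskip\noindent
{\bf Proof of Corollary \ref{co1}.} By Theorem B.2.18 of de Haan and Ferreira (2006), there is $\widetilde A\sim A$ for which the convergence in $(C_{SO})$ is uniform on $x\ge1/2$. With $a_n:=\widetilde A(n/k)$, this gives
\begin{equation}\label{unif}
\sup_{0<t\le2}|R_n(t)|\to0 .
\end{equation}
Thus $(C_B)$ holds and $\sqrt k\,a_n$ is bounded, so Theorem \ref{th2} applies.

If $\lambda\ne0$, then $f(n/k)\sim n/\lambda^2$, where $f(x):=x/A^2(x)$ is regularly varying with index $1-2\rho$. By asymptotic inversion, $k_n$ is regularly varying with index $-2\rho/(1-2\rho)<1$.

Now let $k_n$ be regularly varying with index $\alpha<1$, and fix $c\in(0,1)$. Put $n':=\lfloor c^{-1/(1-\alpha)}n\rfloor$, so that $v_{n'}/v_n\to c$ and $k_{n'}\asymp k_n$. By (a), both $\ell_n$ and $\ell_{n'}$ are $o(m)$ for $m:=\lfloor\sqrt{k_n}/\log k_n\rfloor$. Consider the covariance between the numbers of $i\le m$ with $V_i<v_{n'}x$ and with $V_i<v_{n'}y$. By Lemma \ref{le1} at stage $n'$, it equals $mv_{n'}\{r(x,y)+o(1)\}$. By the same lemma at stage $n$, it equals $mv_n\{r(cx,cy)+o(1)\}$. Hence $r$ is homogeneous, and Theorem \ref{th1} gives the variance. $\blacksquare$

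\medskip\noindent
{\bf Proof of Corollary \ref{co2}.} The quantity $\sqrt k\,|\widetilde a\,h_{\widehat\rho}(1/t)-a_nh_\rho(1/t)|$ is negligible uniformly on $T$. So Proposition \ref{pr1}(ii) holds for the corrected log quantiles with no bias term. The proofs of Lemma \ref{le2} and Theorem \ref{th2} then apply with two constraints. $\blacksquare$

\medskip\noindent
{\bf Proof of Theorem \ref{th3}.} For fixed $d$ and $\widehat\rho=\rho$, Theorem \ref{th2}(i) gives the limit $\cN(0,\gamma^2\cV_d)$ for every array in $\mathcal P$. Letting $d\to\infty$ proves the inequality ``$\le$'' in (ii). For the lower bounds we may assume that $\cV>0$. We construct a least favourable family of arrays in $\mathcal P$, indexed by $s\in\mathbb R$.

\smallskip\noindent
{\bf Step 1: the direction.} Let $W$ be a centered Gaussian process with covariance $r$, and write $W(\mu):=\int W\,d\mu$. By Lemma \ref{le2}, there are finitely supported measures $\mu_j$ satisfying (\ref{con}) with $\sigma^2(\mu_j)\to\cV$. The constraints are affine, so by the projection theorem $W(\mu_j)$ converges in $L^2$ to some $\xi$ with $\E\xi^2=\cV$. Moreover, $\xi$ is orthogonal to $W(\nu)$ for every finitely supported $\nu$ on $(0,1]$ that annihilates $t$, $t\log t$ and $t^{1-\rho}$.

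The function $g(t):=\E[\xi W(t)]$ is continuous on $[0,1+\varepsilon]$. By this orthogonality, it is a linear combination of these three functions on $(0,1]$. Since $\int g\,d\mu_j\to\cV$, we obtain
\begin{equation}\label{g}
g(t)=\cV\,t\log(1/t)+c_0t+c_1t^{1-\rho},\qquad0<t\le1 .
\end{equation}

Let $G:=\int N_\ell(t)\,\mu_j(dt)$, viewed as a function of $(V_1,\ldots,V_\ell)$. By (\ref{con}), $\E G=0$. Put $g_n(t):=(\ell v)^{-1}\E[N_\ell(t)G]$. For fixed $j$, we have $\sup|G|=O(\ell)$ and $(\ell v)^{-1}\E G^2\to\sigma^2(\mu_j)$. Also $g_n(t)\to\E[W(t)W(\mu_j)]$ uniformly, and $g_n(t)=O(t^{3/4})$ by (\ref{holder}). Finally, $|\E[W(t)W(\mu_j)]-g(t)|\le C\sqrt t\,\|W(\mu_j)-\xi\|_{L^2}$. We can therefore let $j=j_n\to\infty$ so slowly that
\begin{equation}\label{G}
\frac{\sup|G|}{\sqrt k}\to0,\qquad\frac{\E G^2}{\ell v}\to\cV,\qquad\sup_{0<t\le1+\varepsilon}\frac{|g_n(t)-g(t)|}{\sqrt t}\to0 .
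\end{equation}

\noindent
{\bf Step 2: the arrays.} Let $\Lambda$ be the law of $(V_1,\ldots,V_\ell)$. Independently at each date $i\in\mathbb Z$, start a Poisson collection of marks $u=(u_1,\ldots,u_\ell)$ with intensity
$$\ell^{-1}\{1+sG(u)/\sqrt k\}\,\Lambda(du).$$
This is a positive measure for large $n$, by (\ref{G}). A mark started at date $i$ places the value $u_j$ at date $i+j$, for $1\le j\le\ell$. Let $Y_i$ be the minimum of the values placed at date $i$ and of $1+E_i$, where the $E_i$ are independent standard exponential variables. Put
$$V_i':=1-e^{-Y_i},\qquad X_i':=U(1/V_i').$$
The series $(X_i')$ is stationary and $\ell$-dependent, with a continuous marginal, which is $F$ when $s=0$. The number of values below $vt$ placed at a given date is a Poisson variable, and so
\begin{equation}\label{Y}
\PP_s(Y_1>vt)=\exp\{-v(t+sg_n(t)/\sqrt k)\},\qquad0\le t\le1+\varepsilon .
\end{equation}
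By (\ref{G}), the density of $Y_1$ is $1+o(1)$ uniformly on $(0,(1+\varepsilon)v)$.

\smallskip\noindent
{\bf Step 3: condition $(C_B)$.} Let $J(t):=\PP_s(V_1'\le vt)/v$. The function $g(t)/\sqrt t$ is uniformly continuous on $(0,1+\varepsilon]$, by (\ref{g}). Hence (\ref{G}) and (\ref{Y}) give, uniformly on $(0,1+\varepsilon/2]$,
$$J(t)/t\to1,\qquad\sqrt k\,(J(t)-t)=sg(t)+o(\sqrt t).$$
Put $\widetilde t:=J^{-1}(t)$. Uniformly on $(0,1+\varepsilon/3]$, we get $\widetilde t/t\to1$ and $\sqrt k\log(t/\widetilde t\,)=sg(t)/t+o(t^{-1/2})$. The tail quantile function $U_s$ of $X_1'$ satisfies $U_s(n/(kt))=U(n/(k\widetilde t\,))$. Condition $(C_B)$ for $U$, together with $a_n\to0$, now yields
$$\sqrt k\,\log\frac{U_s(n/(kt))}{U(n/(kt))}=\gamma s\,\frac{g(t)}t+o(t^{-1/2}),$$
uniformly on $(0,1+\delta_n]$, for every $\delta_n\downarrow0$. By (\ref{g}) and the continuity of $g$ at $1$, the function $U_s$ satisfies $(C_B)$ with the parameters
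\begin{equation}\label{par}
\gamma_n=\gamma+\gamma s\cV/\sqrt k,\qquad a_n'=a_n+\gamma s\rho c_1/\sqrt k .
\end{equation}

To make $\gamma_n$ the extreme value index of the row, apply the increasing transformation of the observations that replaces $U_s(y)$ by $U_s(n^2)(y/n^2)^{\gamma_n}$ for $y>n^2$. It alters the sample with probability at most $1/n$. For $t<t_*:=1/(nk)$, the new remainder equals the old remainder at $t_*$ plus $O(\sqrt k|a_n'|)$. Since $\sqrt{t_*k}\to0$, condition $(C_B)$ still holds.

\smallskip\noindent
{\bf Step 4: condition $(C_R)$.} This condition is invariant under increasing transformations. Choose $\ell'$ with $\ell=o(\ell')$, $\ell'v\to0$ and $\ell'k^{-1/2}\log^2k\to0$. Then (a) holds with $\ell'$, by $\ell$-dependence.

For $m\in\{\ell',2\ell'\}$, let $S(x)$ be the number of values below $vx$ placed at the dates $1,\ldots,m$, and let $S'(x):=\#\{i\le m:Y_i<vx\}$. For $x<y$, the variable $S(y)-S(x)$ is compound Poisson, and at most $m+\ell$ starting dates contribute to it. By (c) for the fixed series, its first four cumulants are at most $Cmv(y-x)$. Since $mv\to0$, the same bound holds for its fourth moment. It also holds for the fourth moment of the smaller variable $S'(y)-S'(x)$.

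All but $O(\ell)$ of the contributing starting dates place their whole mark within $\{1,\ldots,m\}$. Using $\ell v\to0$, we get, uniformly in $x$ and $y$,
$$\Cov(S(x),S(y))=(1+o(1))\,\frac m\ell\,\E[N_\ell(x)N_\ell(y)]+O(\ell v)=mv\{r(x,y)+o(1)\}.$$
The variable $D:=S(x)-S'(x)\ge0$ counts the surplus values placed at a common date, so $\E D=O(mv^2)$. Then $\E D^2\le(\E D)^{2/3}(\E D^4)^{1/3}=o(mv)$, and $S'$ has the same limiting covariance as $S$. The density of $Y_1$ being $1+o(1)$, we may replace the levels $vx$ by the exact quantiles of $Y_1$. This proves (b) and (c), with $\varepsilon/2$ in place of $\varepsilon$. So the array belongs to $\mathcal P$ for every $s$.

\smallskip\noindent
{\bf Step 5: the likelihood.} The sample $X_1',\ldots,X_n'$ is a function, not depending on $s$, of the $E_i$ and of the marks started at the dates $1-\ell,\ldots,n-1$. It suffices to prove the lower bounds for estimators that observe all of these. Since $\E G=0$, the log-likelihood ratio of $\PP_s$ to $\PP_0$ is $\sum_u\log\{1+sG(u)/\sqrt k\}$, where the sum runs over those marks.

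Under $\PP_0$, the variable $\Delta_n:=k^{-1/2}\sum_uG(u)$ is centered and compound Poisson. By (\ref{G}), its jumps tend to $0$ uniformly, and its variance $(n+\ell-1)\E G^2/(\ell k)$ tends to $\cV$. Hence $\Delta_n\tod\cN(0,\cV)$ and $k^{-1}\sum_uG(u)^2\to\cV$ in probability. It follows that
$$\log\frac{d\PP_s}{d\PP_0}=s\Delta_n-\frac{s^2\cV}2+o_{\PP_0}(1).$$

We now use the convolution and minimax theorems of H\'ajek and Le Cam (van der Vaart and Wellner, 1996, Theorems 3.11.2 and 3.11.5). They state the following for a locally asymptotically normal family with information $I$ and a parameter with $\sqrt k(\gamma_n-\gamma)=cs$. Any limit law of $\sqrt k(T_n-\gamma_n)$ common to all $s$ has $\cN(0,c^2/I)$ as a convolution factor. Moreover, for every estimator,
$$\sup_s\limsup_n\E_sL(\sqrt k(T_n-\gamma_n))\ge\int L\,d\cN(0,c^2/I).$$
Here $I=\cV$, and $c=\gamma\cV$ by (\ref{par}), so $c^2/I=\gamma^2\cV$. This proves (i) and (ii).

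If the third constraint is dropped, the same construction gives $c_1=0$, and hence $a_n'=a_n$, with $\cV_0$ in place of $\cV$. The matching upper bound is Corollary \ref{co2} with $\widetilde a=a_n$. $\blacksquare$

\medskip\noindent
{\bf Proof of Theorem \ref{th4}.} By the definition of $R_n$,
\begin{eqnarray*}
\sqrt k\log\frac{\widehat x_p^{\,*}}{x_p}&=&\sqrt k(\widehat\gamma^*-\gamma)\log y_n+\sqrt k\log\frac{Q_n(1)}{U(n/k)}\\
&&+\ \sqrt k\big\{\widehat a\,h_{\widehat\rho}(y_n)-a_nh_\rho(y_n)\big\}-R_n(1/y_n).
\end{eqnarray*}
The second term is $O_\PP(1)$ by Proposition \ref{pr1}. The same proposition at $t=1/2$ and $t=1$, together with Theorem \ref{th2} and $\sqrt k\,a_n(\widehat\rho-\rho)=o_\PP(1)$, gives $\sqrt k(\widehat a-a_n)=O_\PP(1)$. The function $h_\rho(y)=\int_1^ys^{\rho-1}ds$ and its derivative in $\rho$ are bounded for $y\ge1$ and $\rho$ in a compact subset of $(-\infty,0)$. So the third term is also $O_\PP(1)$.

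After division by $\log y_n$, only $\sqrt k(\widehat\gamma^*-\gamma)$ remains, and Theorem \ref{th2} gives its limit. Since $\log y_n=o(\sqrt k)$, the logarithm of $\widehat x_p^{\,*}/x_p$ can be replaced by the relative error. The last assertion follows from (\ref{unif}). $\blacksquare$

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Aban, I.B. and Meerschaert, M.M. (2004), Generalized least-squares estimators for the thickness of heavy tails, {\it J. Statist. Plann. Inference}, {\bf 119}, 341--352.

Beirlant, J., Dierckx, G., Goegebeur, Y. and Matthys, G. (1999), Tail index estimation and an exponential regression model, {\it Extremes}, {\bf 2}, 177--200.

Caeiro, F., Gomes, M.I. and Pestana, D. (2005), Direct reduction of bias of the classical Hill estimator, {\it REVSTAT}, {\bf 3}, 113--136.

Chavez-Demoulin, V. and Guillou, A. (2018), Extreme quantile estimation for $\beta$-mixing time series and applications, {\it Insurance Math. Econom.}, {\bf 83}, 59--74. We refer to the version arXiv:1708.04950, {\it Risk measure estimation for $\beta$-mixing time series and applications}.

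Chen, H., Mao, T. and Yang, F. (2024), Estimation of the adjusted standard-deviatile for extreme risks, arXiv:2411.07203.

Drees, H. (2000), Weighted approximations of tail processes for $\beta$-mixing random variables, {\it Ann. Appl. Probab.}, {\bf 10}, 1274--1301.

Drees, H. (2001), Minimax risk bounds in extreme value theory, {\it Ann. Statist.}, {\bf 29}, 266--294.

Drees, H. (2003), Extreme quantile estimation for dependent data, with applications to finance, {\it Bernoulli}, {\bf 9}, 617--657.

Drees, H. (2008), Some aspects of extreme value statistics under serial dependence, {\it Extremes}, {\bf 11}, 35--53.

Feuerverger, A. and Hall, P. (1999), Estimating a tail exponent by modelling departure from a Pareto distribution, {\it Ann. Statist.}, {\bf 27}, 760--781.

Goegebeur, Y. and Guillou, A. (2013), Asymptotically unbiased estimation of the coefficient of tail dependence, {\it Scand. J. Stat.}, {\bf 40}, 174--189.

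Grenander, U. and Szeg\H o, G. (1958), {\it Toeplitz Forms and Their Applications}, University of California Press.

de Haan, L. and Ferreira, A. (2006), {\it Extreme Value Theory. An Introduction}, Springer.

de Haan, L., Mercadier, C. and Zhou, C. (2016), Adapting extreme value statistics to financial time series: dealing with bias and serial dependence, {\it Finance Stoch.}, {\bf 20}, 321--354.

Hansen, L.P. (1982), Large sample properties of generalized method of moments estimators, {\it Econometrica}, {\bf 50}, 1029--1054.

Hsing, T. (1991), On tail index estimation using dependent data, {\it Ann. Statist.}, {\bf 19}, 1547--1569.

Kulik, R. and Soulier, P. (2020), {\it Heavy-Tailed Time Series}, Springer.

Parzen, E. (1961), An approach to time series analysis, {\it Ann. Math. Statist.}, {\bf 32}, 951--989.

Resnick, S. and St\u aric\u a, C. (1997), Asymptotic behavior of Hill's estimator for autoregressive data, {\it Stochastic Models}, {\bf 13}, 703--721.

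van der Vaart, A.W. and Wellner, J.A. (1996), {\it Weak Convergence and Empirical Processes}, Springer.

Weissman, I. (1978), Estimation of parameters and large quantiles based on the $k$ largest observations, {\it J. Amer. Statist. Assoc.}, {\bf 73}, 812--815.

Yu, B. (1994), Rates of convergence for empirical processes of stationary mixing sequences, {\it Ann. Probab.}, {\bf 22}, 94--116.
}

\end{document}
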